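\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textheight=630pt,textwidth=468pt,centering]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\mathbb{R}^{n_1\times\cdots\times n_d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\mb}[1]{\mathbf{#1}}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\vecc}{vec}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title{The Tensor Restricted Isometry Property via Maximal Volume}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rauhut, Schneider and Stojanac proved that subgaussian measurement maps satisfy the restricted isometry property on low rank tensors in the HOSVD, tensor train (TT) and hierarchical Tucker (HT) formats, with an almost optimal number of measurements. We give a short proof of this theorem from first principles. A count of monomials and Cramer's rule reduce it to a union bound, for all formats at once. The proof needs no covering numbers, chaining, orthogonalized decompositions, perturbation estimates or algebraic geometry. It also lowers the factor $\log(dr)$ in the TT and HT bounds to $\log d$. We include a short proof of the accompanying conditional convergence theorem for tensor iterative hard thresholding.
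\end{abstract}

\section{Introduction and Motivation}

Sparse vectors and low rank matrices can be reconstructed from few linear measurements if the measurement map nearly preserves their Euclidean norms. Random maps have this restricted isometry property as soon as the number of measurements is comparable, up to logarithms, to the number of degrees of freedom \cite{CP,FR}.

Rauhut, Schneider and Stojanac \cite{RSS} carried this theory over to tensors $\X\in\Rd$ of low HOSVD, TT or HT rank. They showed that iterative hard thresholding converges under a tensor restricted isometry property (TRIP) and a condition on the iterates \cite[Theorem 1]{RSS}. Our main subject is their theorem that the TRIP holds for random maps \cite[Theorem 2]{RSS}. Let $n$ be the largest dimension and $r$ the largest entry of the rank tuple. Then a subgaussian map $\A:\Rd\to\R^m$ has the TRIP at level $\delta$ with probability at least $1-\varepsilon$ if
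\begin{align}
m&\ge C\delta^{-2}\max\{(r^d+dnr)\log d,\ \log\varepsilon^{-1}\} &&\text{for HOSVD},\label{old1}\\
m&\ge C\delta^{-2}\max\{((d-1)r^3+dnr)\log(dr),\ \log\varepsilon^{-1}\} &&\text{for TT and HT}.\label{old2}
\end{align}

Earlier arguments for bounds of this kind fall into two groups. The first group is metric. In \cite{RSS}, following the matrix case \cite{CP}, each format is brought into an orthogonal normal form, each component is covered by a net, and the effect of perturbing the components is estimated. The resulting covering numbers enter Dudley's integral and a bound for suprema of chaos processes \cite{Di,KMR}. Chaining can be avoided by using nets at a single scale, as Qin and Zhu do in related uniform estimates for tensor trains \cite{QZ1,QZ2}. For the noise term in \cite{QZ1} this already gives a factor $\log d$. That route still needs the normal form, the nets and the perturbation estimate.

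The second group is algebraic and applies to the image of any polynomial map of degree $k$ in $D$ variables. Zhang and Kileel first bounded the covering numbers of such sets \cite{ZK1}. In \cite{ZK2}, the work closest to ours, they used \emph{norming sets} instead. These are finite subsets on which every polynomial of a given degree attains a fixed fraction of its largest absolute value. Their proof passes to a Zariski closure, bounds its degree by B\'ezout's theorem, and applies a theorem of Altschuler and Parrilo \cite{AP} that rests on an estimate for Hilbert functions. It yields $m\gtrsim\delta^{-2}(D\log(Dk)+\log\varepsilon^{-1})$. This bound contains a factor $\log n$, so it does not imply \eqref{old1} or \eqref{old2}.

We also use a norming set, and we take that strategy from \cite{ZK2}. Choosing points that maximize a determinant (Fekete points) and interpolating a high power of the polynomial is a known device as well \cite{AP,BBCL,Bos}; see \cite{Ba} for a related use of tensor powers. Our contribution is the observation that the one dimension estimate this device requires can be made in the parameter space, where it is a count of monomials. This removes both the algebraic geometry and the factor $\log n$. For a format with $D$ parameters we obtain the condition
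\[
m\ge C\delta^{-2}\max\{D\log d,\ \log\varepsilon^{-1}\},
\]
which covers \eqref{old1} and \eqref{old2}. We never have to bound the norm of a component or compare two nearby tensors. Every step is proved below, including concentration for a single tensor.

Section~\ref{sec:formats} recalls the formats and counts their parameters. Section~\ref{sec:iht} defines the TRIP and gives a condensed proof of the convergence theorem. Section~\ref{sec:trip} proves the main theorem and does not depend on the convergence result. The Fourier measurements of \cite{RSS} are not treated here.

\subsection{Notation}

Throughout, $d\ge2$ and $[d]=\{1,\dots,d\}$. We write $\norm{\cdot}_F$ for the Frobenius norm, $\norm{\cdot}_{2\to2}$ for the operator norm and $\log$ for the natural logarithm. For $t\subset[d]$, the matricization $\X^t$ has its rows indexed by the modes in $t$ and its columns by the other modes. In particular, $\X^{[d]}$ is the single column $\vecc(\X)$. For $\x\in\R^N$, the tensor power $\x^{\otimes q}$ has entries $x_{i_1}\cdots x_{i_q}$. Every homogeneous polynomial of degree $q$ in $\x$ is therefore a linear function of $\x^{\otimes q}$.

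\section{Tensor formats and their parameters}\label{sec:formats}

A \emph{partition tree} $T$ has root $[d]$ and leaves $\{1\},\dots,\{d\}$, and each interior vertex is the disjoint union of its two or more sons. Such a tree has at most $2d-1$ vertices. Let $\rr=(r_t)_{t\in T}$ be positive integers with $r_{[d]}=1$. A tensor $\X$ has \emph{rank at most $\rr$} if $\rank\X^t\le r_t$ for all $t\in T$.

The HOSVD format belongs to the tree in which all leaves are sons of the root. The HT format belongs to a binary tree, and TT is the special case with interior vertices $\{i,\dots,d\}$, $i<d$. Put $n=\max_i n_i$, $r=\max_{t\in T}r_t$ and
\[
D=\sum_{i=1}^d n_ir_{\{i\}}+\sum_{t\text{ interior}}r_t\prod_{s\text{ son of }t}r_s .
\]
Since a binary tree has $d-1$ interior vertices,
\begin{equation}\label{D}
D\le r^d+dnr\quad\text{for HOSVD},\qquad D\le(d-1)r^3+dnr\quad\text{for TT and HT}.
\end{equation}
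We need only the following standard fact about these formats, see \cite{Ha}.

\begin{lemma}[Parametrization]\label{lem:param}
All tensors of rank at most $\rr$ lie in the image of a polynomial map $\tau:\R^D\to\Rd$ of degree at most $2d-1$.
\end{lemma}

\begin{proof}
Let $\X$ have rank at most $\rr$. For $t\in T$ choose a matrix $\mb U_t$ whose $r_t$ columns span the column space $V_t$ of $\X^t$, with $\mb U_{[d]}=\vecc(\X)$. Let $t$ have sons $s_1,\dots,s_\ell$. The orthogonal projection $\mb P_s$ onto $V_s$, applied to the modes in $s$, leaves $\X$ unchanged. Hence $(\mb P_{s_1}\otimes\cdots\otimes\mb P_{s_\ell})\X^t=\X^t$, so that $V_t\subset V_{s_1}\otimes\cdots\otimes V_{s_\ell}$. It follows that
\[
\mb U_t=(\mb U_{s_1}\otimes\cdots\otimes\mb U_{s_\ell})\,\mb B_t
\]
for a matrix $\mb B_t$ of size $r_{s_1}\cdots r_{s_\ell}\times r_t$. This recursion expresses $\X$ as a fixed multilinear function of the matrices $\mb U_{\{i\}}$ and $\mb B_t$. There is one such matrix for each vertex, and together they have $D$ entries.
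\end{proof}

\section{Analysis of iterative hard thresholding}\label{sec:iht}

Fix a format and measurements $\mb y\in\R^m$. Starting from a tensor $\X^0$ of rank at most $\rr$, tensor iterative hard thresholding computes
\[
\mb Y^j=\X^j+\mu_j\A^*(\mb y-\A(\X^j)),\qquad \X^{j+1}=\mathcal H_{\rr}(\mb Y^j),\qquad j\ge0,
\]
where the truncation $\mathcal H_{\rr}$ returns a tensor of rank at most $\rr$. The classical variant (CTIHT) has $\mu_j=1$. The normalized variant (NTIHT) has $\mu_j=\norm{\mb Z^j}_F^2/\norm{\A(\mb Z^j)}_2^2$ for a nonzero tensor $\mb Z^j$ of rank at most $\rr$. The particular choices of $\mathcal H_{\rr}$ and $\mb Z^j$ made in \cite{RSS} play no further role.

\begin{definition}[TRIP]
Let $\mathcal S_{\rr}$ be the set of tensors of rank at most $\rr$ and unit Frobenius norm. The restricted isometry constant of a linear map $\A:\Rd\to\R^m$ is
\[
\delta_{\rr}=\sup_{\X\in\mathcal S_{\rr}}\bigl|\norm{\A(\X)}_2^2-\norm{\X}_F^2\bigr|.
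\]
\end{definition}

For $a\in(0,1)$, set $\delta(a)=a/4$ and $\bar\mu=1$ for CTIHT, and set $\delta(a)=a/(a+8)$ and $\bar\mu=(1-\delta_{3\rr})^{-1}$ for NTIHT. With $\kappa=1+\bar\mu\sqrt{1+\delta_{3\rr}}\,\norm{\A}_{2\to2}$, the remaining constants of \cite{RSS} are
\[
\varepsilon(a)=\frac{a^2}{17\kappa^2},\qquad
b(a)=\bar\mu\Bigl(2\sqrt{1+\delta_{3\rr}}+\sqrt{4\varepsilon(a)+2\varepsilon(a)^2}\,\norm{\A}_{2\to2}\Bigr).
\]

\begin{theorem}[{\cite[Theorem 1]{RSS}}]\label{thm:iht}
Let $\delta_{3\rr}<\delta(a)$, let $\X$ have rank at most $\rr$, and let $\mb y=\A(\X)+\mb e$. Every step $j$ of CTIHT or NTIHT for which
\begin{equation}\label{cond}
\norm{\mb Y^j-\X^{j+1}}_F\le(1+\varepsilon(a))\norm{\mb Y^j-\X}_F
\end{equation}
satisfies
\begin{equation}\label{step}
\norm{\X^{j+1}-\X}_F\le a\norm{\X^j-\X}_F+b(a)\norm{\mb e}_2 .
\end{equation}
In particular, $\X^j\to\X$ if $\mb e=\mb0$ and \eqref{cond} holds for all $j\ge1$. If \eqref{cond} holds for all $j\ge0$, then
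\[
\norm{\X^{j+1}-\X}_F\le a^{j+1}\norm{\X^0-\X}_F+\frac{b(a)}{1-a}\norm{\mb e}_2 .
\]
For $\mb e\ne\mb0$ this is at most $\frac{1-a+b(a)}{1-a}\norm{\mb e}_2$ once $j\ge\log_{1/a}(\norm{\X^0-\X}_F/\norm{\mb e}_2)$.
\end{theorem}

\begin{remark}
In \cite{RSS}, condition \eqref{cond} is listed for $j\ge1$. The proof there of the bound in terms of $\X^0$ also uses it for $j=0$, together with the rank bound on $\X^0$; we have made both explicit. The argument below works in the same subspace as the original one, and Pythagoras' theorem replaces most of the computation.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:iht}]
Write $\delta=\delta_{3\rr}$ and $\eta=\sqrt{2\varepsilon(a)+\varepsilon(a)^2}$. Let $\mathcal P$ be the orthogonal projection onto $U=\spn\{\X,\X^j,\X^{j+1}\}$, and put
\[
\mb E=\X^j-\X,\qquad \mb F=\X^{j+1}-\X,\qquad
\mb G=\mb Y^j-\X=\mb E-\mu_j\A^*\A(\mb E)+\mu_j\A^*\mb e .
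\]
Condition \eqref{cond} reads $\norm{\mb G-\mb F}_F^2\le(1+\eta^2)\norm{\mb G}_F^2$. Since $\mb F\in U$, subtracting $\norm{\mb G-\mathcal P\mb G}_F^2$ from both sides gives $\norm{\mathcal P\mb G-\mb F}_F^2\le\norm{\mathcal P\mb G}_F^2+\eta^2\norm{\mb G}_F^2$. Hence
\begin{equation}\label{pyth}
\norm{\mb F}_F\le2\norm{\mathcal P\mb G}_F+\eta\norm{\mb G}_F .
\end{equation}
All tensors in $U$ have rank at most $3\rr$, so the spectrum of $\mathcal P\A^*\A$ on $U$ lies in $[1-\delta,1+\delta]$. For NTIHT we also have $(1+\delta)^{-1}\le\mu_j\le(1-\delta)^{-1}$. The norm of $\mathcal I-\mu_j\mathcal P\A^*\A$ on $U$ is thus at most $\delta<a/4$ for CTIHT and at most $2\delta/(1-\delta)<a/4$ for NTIHT. As $\norm{\mathcal P\A^*}_{2\to2}=\norm{\A\mathcal P}_{2\to2}\le\sqrt{1+\delta}$, we get
\[
\norm{\mathcal P\mb G}_F\le\tfrac a4\norm{\mb E}_F+\bar\mu\sqrt{1+\delta}\,\norm{\mb e}_2,\qquad
\norm{\mb G}_F\le\kappa\norm{\mb E}_F+\bar\mu\norm{\A}_{2\to2}\norm{\mb e}_2 .
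\]
Insert these bounds into \eqref{pyth} and use $\eta\kappa\le a\sqrt{3/17}<a/2$. This proves \eqref{step}, and the other claims follow by iteration.
\end{proof}

\section{Tensor RIP}\label{sec:trip}

A random variable $\xi$ is \emph{$L$-subgaussian} if $\E e^{s\xi}\le e^{L^2s^2/2}$ for all $s\in\R$. A random linear map $\A:\Rd\to\R^m$ is an \emph{$L$-subgaussian measurement ensemble} if the entries of $\sqrt m\,\A$ are independent and $L$-subgaussian, with mean zero and variance one. (In \cite{RSS} the normalization by $\sqrt m$ appears in the proof.) Comparing second order terms at $s=0$ shows that $L\ge1$.

\begin{theorem}\label{thm:main}
Fix the HOSVD, TT or HT format, or any other partition tree, and let $\delta,\varepsilon\in(0,1)$. An $L$-subgaussian measurement ensemble has $\delta_{\rr}\le\delta$ with probability at least $1-\varepsilon$ if
\begin{equation}\label{m}
m\ge CL^4\delta^{-2}\max\{D\log d,\ \log\varepsilon^{-1}\},
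\end{equation}
where $C$ is an absolute constant. By \eqref{D}, conditions \eqref{old1} and \eqref{old2} are therefore sufficient, with constants depending only on $L$.
\end{theorem}

The main step is deterministic. It shows that $\delta_{\rr}$ can be read off, up to a factor $e^2$, from a finite set of tensors that does not depend on $\A$.

\begin{lemma}[Norming set]\label{lem:norming}
Let $\mathcal S$ be a nonempty compact set of unit vectors in the closure of the image of a polynomial map $\tau:\R^D\to\R^N$ of degree at most $k$, where $D,k\ge1$. Put $p=\lceil D\log(2k+1)\rceil$. Then there are $M\le e^{2p}$ points $\x_1,\dots,\x_M\in\mathcal S$ such that every quadratic form $Q$ on $\R^N$ satisfies
\[
\max_{\x\in\mathcal S}|Q(\x)|\le e^2\max_{i\in[M]}|Q(\x_i)| .
\]
\end{lemma}

\begin{proof}
Let $W=\spn\{\x^{\otimes2p}:\x\in\mathcal S\}$ and $M=\dim W$. Expand $\tau(\theta)^{\otimes2p}=\sum_{|\alpha|\le2kp}\theta^\alpha\mb w_\alpha$ in monomials of $\theta\in\R^D$. The span of the $\binom{2kp+D}{D}$ coefficients $\mb w_\alpha$ is closed and therefore contains $W$. By the binomial theorem, for all integers $q\ge0$ and all $h>0$,
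\begin{equation}\label{binom}
\binom{q+D}{D}\le h^D(1+1/h)^{q+D}\le(h+1)^De^{q/h}.
\end{equation}
Taking $q=2kp$ and $h=2k$ gives $M\le(2k+1)^De^p\le e^{2p}$.

By compactness, we can choose $\x_1,\dots,\x_M\in\mathcal S$ that maximize the volume $|\det(\x_1^{\otimes2p},\dots,\x_M^{\otimes2p})|$, computed in a fixed basis of $W$. The maximum is positive, so the $\x_i^{\otimes2p}$ form a basis of $W$. For $\x\in\mathcal S$ write
\[
\x^{\otimes2p}=\sum_{i=1}^Mc_i\,\x_i^{\otimes2p}.
\]
Replacing $\x_i$ by $\x$ multiplies the determinant by $c_i$, so $|c_i|\le1$. Since $Q(\x)^p$ is a linear function of $\x^{\otimes2p}$,
\[
|Q(\x)|^p=\Bigl|\sum_{i=1}^Mc_i\,Q(\x_i)^p\Bigr|\le e^{2p}\max_{i\in[M]}|Q(\x_i)|^p .
\]
Taking $p$-th roots finishes the proof.
\end{proof}

The only probabilistic ingredient is the textbook concentration inequality for one fixed vector \cite{FR}. We include the usual argument.

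\begin{lemma}[Concentration for one tensor]\label{lem:one}
Let $\A$ be an $L$-subgaussian measurement ensemble, let $\norm{\X}_F=1$ and let $0<u\le1$. Then
\[
\PP\bigl(\bigl|\norm{\A(\X)}_2^2-1\bigr|>u\bigr)\le2\exp\Bigl(-\frac{mu^2}{64L^4}\Bigr).
\]
\end{lemma}

\begin{proof}
The coordinates $\xi_i$ of $\sqrt m\,\A(\X)$ are independent and $L$-subgaussian, with $\E\xi_i^2=1$. If $g$ is an independent standard Gaussian variable, then
\[
\E e^{\xi_i^2/(4L^2)}=\E e^{g\xi_i/(\sqrt2L)}\le\E e^{g^2/4}=\sqrt2 .
\]
Thus $\zeta_i=(\xi_i^2-1)/(4L^2)$ has mean zero and $\E e^{|\zeta_i|}\le\sqrt2\,e^{1/4}<2$. For $|s|\le1$, the exponential series gives $\E e^{s\zeta_i}\le1+s^2\,\E(e^{|\zeta_i|}-1)\le e^{s^2}$. With $s=u/(8L^2)$, the event in question is $|\sum_i\zeta_i|>2ms$. By Markov's inequality applied to $\exp(\pm s\sum_i\zeta_i)$, its probability is at most $2e^{-ms^2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
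The set $\mathcal S_{\rr}$ is compact, because upper bounds on matrix ranks are closed conditions. By Lemma~\ref{lem:param}, we may apply Lemma~\ref{lem:norming} to it with $k=2d-1$. This gives fixed tensors $\X_1,\dots,\X_M\in\mathcal S_{\rr}$, where $M\le e^{2p}$ and $p=\lceil D\log(4d-1)\rceil$. For every linear map $\A$, the choice $Q(\X)=\norm{\A(\X)}_2^2-\norm{\X}_F^2$ yields
\[
\delta_{\rr}\le e^2\max_{i\in[M]}\bigl|\norm{\A(\X_i)}_2^2-1\bigr| .
\]
Lemma~\ref{lem:one} with $u=\delta/e^2$ and the union bound now give
\[
\PP(\delta_{\rr}>\delta)\le2\exp\Bigl(2p-\frac{m\delta^2}{64e^4L^4}\Bigr).
\]
Since $4d-1\le d^3$, we have $2p+\log2\le10D\log d$. The right-hand side is therefore at most $\varepsilon$ if \eqref{m} holds with $C=11\cdot64e^4$.
\end{proof}

\begin{remark}
The same proof gives the following variants.
\begin{itemize}
\item[(a)] As in \cite[Theorem 2]{RSS}, our $r$ is the maximum over all vertices of the tree, including the leaves. TT ranks are often prescribed only at the vertices $\{i,\dots,d\}$. In that case, fix $\mb U_{\{i\}}$ to be the identity matrix for $i<d$ in the proof of Lemma~\ref{lem:param}. At most $dnr^2$ parameters remain, and Theorem~\ref{thm:main} holds with $D=dnr^2$.

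\item[(b)] The tensors of CP rank at most $r$ form the image of a polynomial map of degree $d$ in at most $dnr$ variables. Applying Lemma~\ref{lem:norming} to the closure of the set of those with unit norm shows that Theorem~\ref{thm:main} holds for CP rank with $D=dnr$. No bound on the factors is required.

\item[(c)] For HOSVD, $\tau^{\otimes2p}$ has degree $2p$ in $\mb B_{[d]}$ and in each $\mb U_{\{i\}}$ separately. Using \eqref{binom} with $h=4$ and $h=4d$ gives
\[
M\le\binom{2p+r^d}{r^d}\binom{2p+nr}{nr}^d\le5^{r^d}(4d+1)^{dnr}e^p .
\]
So $p=\lceil r^d\log5+dnr\log(4d+1)\rceil$ already ensures $M\le e^{2p}$, and $D\log d$ in \eqref{m} can be replaced by $r^d+dnr\log d$.
\end{itemize}
\end{remark}

\end{document}
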